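\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\def\ric{\mathrm{Ric}}
\def\A{\mathcal A}
\def\dv{\mathrm{div}}
\def\tr{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{A short proof of the rigidity of min-max minimal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marques and Neves that a three-sphere with positive Ricci curvature and scalar curvature at least $6$ has width at most $4\pi$, with equality only for the round metric. The same proof gives their theorem that every non-round metric on $S^3$ with scalar curvature at least $6$ has an embedded minimal sphere of index at most one and area less than $4\pi$. Min-max theory enters only through the statement of the Simon--Smith theorem, and no geometric flow is used.
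\end{abstract}

\maketitle

\section{Introduction}

A lower bound on the scalar curvature of a three-manifold limits the area of its minimal spheres of low index. Marques and Neves \cite{MN} discovered that, for the spheres produced by min-max, the extremal case determines the ambient metric. In this paper we give a simpler proof of their result.

Throughout, a \emph{minimal sphere} is a smooth embedded minimal two-sphere, $|\Sigma|$ is the area of $\Sigma$, and $R$ is the scalar curvature. Put $\overline\Sigma_t=S^3\cap\{x_4=t\}$ for $t\in[-1,1]$. A \emph{sweepout} is a family $\Sigma_t=F_t(\overline\Sigma_t)$, where $F_t$ is a smooth path of diffeomorphisms of $S^3$ isotopic to the identity. The \emph{width} of a metric $g$ on $S^3$ is
$$
W(g)=\inf_{\{\Sigma_t\}}\ \sup_{t\in[-1,1]}|\Sigma_t|,
$$
with the infimum taken over all sweepouts.

The main theorem of \cite{MN} is Theorem 1.1 there. We prove it in the stronger form given in Section 4 of that paper (see Theorem \ref{thm.rigidity} below).

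\begin{thm}[Marques--Neves]\label{main.1}
Suppose that $(S^3,g)$ has $R\geq 6$ and contains no stable minimal sphere; the second condition holds whenever $\ric>0$. Then there is a minimal sphere $\Sigma$ of index one, which has least area among all minimal spheres, such that
$$W(g)=|\Sigma|\leq 4\pi .$$
Moreover, $W(g)=4\pi$ exactly when $g$ has constant sectional curvature one.
\end{thm}

Theorem 1.2 of \cite{MN} is a consequence (see the end of Section \ref{sec.rigidity}).

\begin{thm}[Marques--Neves]\label{main.2}
If $(S^3,g)$ has $R\geq 6$ and is not the unit round sphere, then it contains a minimal sphere of index at most one and area less than $4\pi$.
\end{thm}

The original proof has two substantial parts. The first builds an optimal sweepout through a least-area minimal sphere. It requires a min-max theorem for domains with mean convex boundary, obtained by modifying the proof of the Simon--Smith theorem, together with the work of Meeks, Simon and Yau. The second proves a differential inequality for the width along the Ricci flow and applies the parabolic maximum principle.

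Later work offers other routes to the first part, through mean curvature flow with surgery \cite{HK} or through the general index and multiplicity one theorems \cite{MN-index, WZ-four}. These rest on deeper theories. For the second part, the proofs we know, including those of the extensions in \cite{Song-least, MN-2026}, use the Ricci flow.

We replace the two parts as follows.

\begin{itemize}
\item We construct no optimal sweepout. We enlarge the metric by inserting a long neck of minimal spheres of area $s$. The Simon--Smith theorem makes $W/s$ an integer for the new metric. This integer is continuous in $s$ and equals one for large $s$, so it always equals one. The resulting inequality \eqref{key} gives multiplicity one and index one, and it is also the estimate needed for rigidity.
\item We run no flow. We solve one Poisson equation, move the metric along a straight line, and expand Hersch's inequality to first order. The first-order term is a positive multiple of the integral of $|\ric-\frac R3g|^2$.
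\end{itemize}

Besides the Simon--Smith theorem on the closed sphere, we use the classical compactness theorem for minimal surfaces of bounded area and genus (once), and textbook material.

Several ingredients are borrowed. The collar swept out by the first Jacobi eigenfunction, the intersection property of Lemma \ref{frankel}, and the use of Hersch's trick \cite{Hersch} all appear in \cite{MN}. Long cylinders have been used to control min-max surfaces by Song \cite{Song-inf} and by Wang and Zhou \cite{WZ-mult}. The normalization of area forms in Section \ref{sec.neck} is Moser's \cite{Moser}. A Ricci perturbation with a conformal correction is familiar from the rigidity case of the positive mass theorem \cite{SY}. First variations of the width are computed on limits of index one spheres by Ambrozio and Montezuma \cite{AM}. We have not found the integrality argument of Section \ref{sec.neck} or the first-order argument of Section \ref{sec.rigidity} in the literature.

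\begin{rmk}
The paper \cite{MN} also has results on manifolds other than $S^3$, later extended in \cite{Song-least}. We do not reprove those.
\end{rmk}

\section{Min-max minimal spheres and long necks}\label{sec.neck}

The mean curvature of a surface $S$ with unit normal $\nu$ is $H=\dv_S\,\nu$, so the mean curvature vector is $-H\nu$. The definition of width gives at once
\begin{equation}\label{monotone}
g\leq c\,g'\quad\Longrightarrow\quad W(g)\leq c\,W(g')
\end{equation}
for every constant $c>0$. From min-max theory we need only the following statement, which says nothing about index or about the size of the multiplicities.

\begin{thm}[Simon--Smith \cite{Smith}; see \cite{CD, DP}]\label{SS}
For every metric $g$ on $S^3$ there are minimal spheres $\Gamma_1,\dots,\Gamma_k$, $k\geq1$, and positive integers $m_1,\dots,m_k$ with $W(g)=\sum_i m_i|\Gamma_i|$.
\end{thm}

A \emph{collar} is a smoothly embedded copy $C\subset S^3$ of $S^2\times[-3,3]$. We write $t$ for its second coordinate, $S_t$ for its slices, and $H_t$ for the mean curvature of $S_t$ with respect to the normal that points toward increasing $t$.

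The slices of a collar always belong to a sweepout whose other leaves miss $C$. Indeed, by Alexander's theorem, the uniqueness of collars and the disc theorem, some diffeomorphism isotopic to the identity carries $\overline\Sigma_{t/4}$ to $S_t$ for all $|t|\leq3$.

\begin{prop}\label{collar}
Let $g$ be a metric on $S^3$ and let $C$ be a collar such that
\begin{itemize}
\item[(a)] $tH_t<0$ on $S_t$ for $1\leq|t|\leq3$,
\item[(b)] every minimal sphere meets $C$.
\end{itemize}
Then $W(g)\leq\max_{|t|\leq 3}|S_t|$.
\end{prop}

\begin{proof}
Fix $a>\max_t|S_t|$. Extend the slices to a sweepout as above, and fix $b>a$ larger than the $g$-areas of all its leaves. We show that $W(g)\leq a$.

\medskip
\noindent{\bf Step 1: coordinates.}
Let $\theta=H_t/|\nabla t|$ and let $\bar\theta(t)$ be its average over $S_t$. On each slice let $v$ be the solution of $\Delta_{S_t}v=\bar\theta-\theta$ with average zero. Take a cutoff $0\leq\eta(t)\leq1$ equal to $1$ for $|t|\leq1$ and to $0$ for $|t|\geq2$. Identify the slices with $S_0$ by the flow of
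$$
\partial_t:=\frac{\nabla t}{|\nabla t|^2}+\eta\,\nabla^{S_t}v .
$$
This field is normal to the slices for $|t|\geq2$. If $h_t$ is the metric induced on $S_t$ and $\mu_t$ is its area form, then
$$
\partial_t\mu_t=\big((1-\eta)\theta+\eta\bar\theta\,\big)\mu_t .
$$
So $\mu_t=|S_t|\,\omega$ for $|t|\leq1$, where $\omega=\mu_0/|S_0|$. By (a), $t\,\partial_t\mu_t<0$ for $|t|\geq1$. Hence $\mu_t<a\,\omega$ for all $t$. The metric $k_t=(\omega/\mu_t)h_t$ therefore has area form $\omega$ and satisfies $a\,k_t>h_t$.

\medskip
\noindent{\bf Step 2: the neck.}
Take a smooth even cutoff $\chi(t)$, non-increasing in $|t|$, which equals $1$ exactly on $[-2,2]$ and vanishes near $\pm3$. For $s\in[a,b]$ and a large constant $\ell$, define
$$
g_s=(1-\chi)\,g+\chi\,s\,(\ell^2dt^2+k_t)\quad\text{on }C,\qquad g_s=g\quad\text{outside }C .
$$
Since $a\,k_t>h_t$, we have $g_a\geq g$ once $\ell$ is large.

The field $\partial_t$ is $g_s$-normal to every slice, and the $g_s$-area form of $S_t$ is $(1-\chi)\mu_t+\chi s\,\omega$. Thus the $g_s$-mean curvature of $S_t$ has the sign of
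$$
(1-\chi)\,\partial_t\mu_t+\chi'\,(s\,\omega-\mu_t).
$$
It follows that the slices with $|t|\leq2$ are minimal, with area $s$, and that the mean curvature vectors of the other slices point strictly away from $S_0$. All slices have area at most $s$, so our fixed sweepout shows that
\begin{equation}\label{upper}
W(g_s)\leq b .
\end{equation}

\medskip
\noindent{\bf Claim.} If $\ell$ is large, then for all $s\in[a,b]$ every $g_s$-minimal sphere $\Gamma$ of area at most $b$ has area exactly $s$.
\medskip

In the variable $r=\ell t$, the metric on $\{|t|\leq2\}$ is $s(dr^2+k_{r/\ell})$. Its local geometry is bounded independently of $\ell\geq1$ and $s\in[a,b]$. By the monotonicity formula, a connected closed minimal surface that meets both $S_{-1}$ and $S_1$ has area at least $c\,\ell$, with $c>0$ independent of $\ell$ and $s$. Fix $\ell$ so large that also $c\,\ell>b$. After reversing $t$ if necessary, $\Gamma$ then lies on the positive side of $S_{-1}$.

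The sphere $\Gamma$ meets $C$, since otherwise it would be $g$-minimal and violate (b). Let $t_0>-1$ be the minimum of $t$ on $\Gamma\cap C$. Then $\Gamma$ touches $S_{t_0}$ from the positive side, and the mean curvature vector of $S_{t_0}$ vanishes or points to that side. The strong maximum principle gives $\Gamma=S_{t_0}$. So this slice is minimal, and its area is $s$. The claim follows.

\medskip
\noindent{\bf Step 3: integrality.}
By Theorem \ref{SS}, \eqref{upper} and the claim, $W(g_s)/s$ is a positive integer for every $s\in[a,b]$. It is continuous in $s$ by \eqref{monotone}, and at $s=b$ it equals $1$ by \eqref{upper}. Hence it equals $1$ at $s=a$, and $W(g)\leq W(g_a)=a$.
\end{proof}

\section{Area and index}\label{sec.index}

Let $\Sigma\subset(S^3,g)$ be a closed connected embedded minimal surface, with unit normal $\nu$ and second fundamental form $A$. Its Jacobi operator and index form are
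$$
L=\Delta+|A|^2+\ric(\nu,\nu),\qquad Q(v,w)=-\int_\Sigma vLw\,d\mu .
$$
Let $\varphi>0$ be a first eigenfunction, so that $L\varphi=-\lambda\varphi$ and $\Sigma$ is unstable exactly when $\lambda<0$. For small $u$, write $\Sigma(u)=\{\exp_x(u(x)\nu(x)):x\in\Sigma\}$ and $\A(u)=|\Sigma(u)|$. The functional $\A$ is smooth near $0$ in $C^2(\Sigma)$, with $D\A(0)=0$ and $D^2\A(0)=Q$. Also
\begin{equation}\label{push}
H_{\Sigma(t\varphi)}=t\lambda\varphi+O(t^2).
\end{equation}

We say that $g$ \emph{satisfies $(\star)$} if $R>0$ and there is no stable minimal sphere.

\begin{lemm}\label{frankel}
If $g$ satisfies $(\star)$, then any two minimal spheres intersect.
\end{lemm}

\begin{proof}
Suppose two of them are disjoint. Both are unstable. By \eqref{push}, we can push them slightly into the region between them to obtain a region $\Omega$ with two boundary components, whose mean curvature vectors point strictly into $\Omega$. Minimize area in $\Omega$ in the homology class of one boundary component. The boundary is a barrier, so the standard existence and regularity theory \cite{Simon} yields a closed embedded stable minimal surface in the interior. Its components are spheres by Proposition \ref{estimates}(i), contrary to $(\star)$.
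\end{proof}

\begin{prop}\label{local}
Suppose $g$ satisfies $(\star)$ and let $\Sigma$ be a minimal sphere. There is a constant $\kappa>0$ such that every smooth $u$ of sufficiently small $C^2$ norm satisfies
\begin{equation}\label{key}
W(g)\leq\A(u)+\frac1{2\kappa}\big(D\A(u)\varphi\big)^2 .
\end{equation}
\end{prop}

\begin{proof}
We have $\lambda<0$, so $\kappa:=-\frac12Q(\varphi,\varphi)$ is positive. Using \eqref{push}, fix $\delta>0$ so small that, for $u=0$:
\begin{itemize}
\item the graphs $S_t=\Sigma(u+\delta t\varphi)$, $|t|\leq3$, form a collar that contains $\Sigma$ in its interior;
\item $tH_t<0$ for $1\leq|t|\leq3$;
\item $\frac{d^2}{dr^2}\A(u+r\varphi)<-\kappa$ for $|r|\leq3\delta$.
\end{itemize}
These conditions persist when $u$ is small in $C^2$. Every minimal sphere meets $\Sigma$ by Lemma \ref{frankel}, so it meets the collar. Proposition \ref{collar} and Taylor's theorem give
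$$
W(g)\leq\max_{|r|\leq3\delta}\A(u+r\varphi)\leq\max_{r\in\mathbb R}\Big(\A(u)+r\,D\A(u)\varphi-\frac\kappa2r^2\Big),
$$
which is \eqref{key}.
\end{proof}

\begin{thm}\label{index.one}
If $g$ satisfies $(\star)$, then every minimal sphere has area at least $W(g)$, and some minimal sphere of index one has area $W(g)$.
\end{thm}

\begin{proof}
The first assertion is \eqref{key} with $u=0$. Theorem \ref{SS} provides a minimal sphere $\Sigma$ with $|\Sigma|\leq W(g)$, and so $|\Sigma|=W(g)$.

Let $v$ be smooth with $\int_\Sigma v\varphi\,d\mu=0$. Then $Q(v,\varphi)=0$, so $D\A(\varepsilon v)\varphi=O(\varepsilon^2)$. With $u=\varepsilon v$, inequality \eqref{key} becomes
$$
|\Sigma|\leq|\Sigma|+\tfrac12\varepsilon^2Q(v,v)+O(\varepsilon^3).
$$
Thus $Q(v,v)\geq0$. Since $\Sigma$ is unstable, its index is one.
\end{proof}

\begin{cor}\label{exists}
Every metric on $S^3$ with $R>0$ has a minimal sphere of index at most one.
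\end{cor}

\begin{proof}
Either there is a stable minimal sphere, or Theorem \ref{index.one} applies.
\end{proof}

\section{Linear deformation and rigidity results}\label{sec.rigidity}

Let $E=\ric-\frac R3g$ be the traceless Ricci tensor of a metric $g$ on $S^3$, and let $e$ be the average of $|E|^2$ over $(S^3,g)$.

\begin{lemm}\label{deformation}
There is a symmetric two-tensor $h$ with the following property. Let $g_\tau=g+\tau h$, with scalar curvature $R_\tau$. On any surface with $g$-unit normal $\nu$, the area elements $d\mu_\tau$ and $d\mu$ induced by $g_\tau$ and $g$ satisfy
\begin{equation}\label{expansion}
R_\tau\,d\mu_\tau=\Big(R+\tau\big(e+\tfrac12R\,E(\nu,\nu)\big)+O(\tau^2)\Big)d\mu ,
\end{equation}
with an error bound that does not depend on the surface.
\end{lemm}

\begin{proof}
The right side of
$$
2\Delta\psi=|E|^2-e-\tfrac16\Delta R
$$
has integral zero, so this equation has a smooth solution $\psi$ on $S^3$. Set $h=\psi g-E$. The contracted Bianchi identity reads $\dv E=\frac16dR$, and so
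\begin{align*}
\partial_\tau R_\tau|_{\tau=0}&=-\Delta\,\tr\,h+\dv\,\dv\,h-\langle\ric,h\rangle\\
&=-2\Delta\psi-\tfrac16\Delta R+|E|^2-R\psi=e-R\psi .
\end{align*}
Since $E$ is traceless, $\partial_\tau d\mu_\tau|_{\tau=0}=\big(\psi+\frac12E(\nu,\nu)\big)d\mu$. The terms $R\psi$ cancel in the derivative of the product. The error is uniform because $R_\tau\,d\mu_\tau/d\mu$ is a smooth function of $\tau$ and of the tangent plane, which ranges over a compact set.
\end{proof}

\begin{thm}\label{thm.rigidity}
Suppose $g$ satisfies $(\star)$ and $R\geq6$. Then $W(g)\leq4\pi$, and equality holds if and only if $g$ has constant sectional curvature one.
\end{thm}

\begin{proof}
The inequality follows from Theorem \ref{index.one} and Proposition \ref{estimates}(ii). In the unit round sphere, minimal spheres have Gauss curvature at most $1$, hence area at least $4\pi$ by Gauss--Bonnet. So equality holds there.

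Now assume $W(g)=4\pi$, and let $g_\tau$ be as in Lemma \ref{deformation}. For small $\tau>0$ we have $R_\tau\geq6-O(\tau)>0$. By Corollary \ref{exists} and Proposition \ref{estimates}(ii), there is a $g_\tau$-minimal sphere $\Sigma_\tau$ whose second fundamental form $A_\tau$ in $g_\tau$ satisfies
\begin{equation}\label{hersch.tau}
\int_{\Sigma_\tau}\big(R_\tau+|A_\tau|^2\big)\,d\mu_\tau\leq24\pi .
\end{equation}
In particular its area is at most $4\pi+O(\tau)$.

By Theorem \ref{compactness}, along a sequence $\tau\to0^+$ these spheres converge to $m\Sigma$, where $\Sigma$ is a $g$-minimal sphere and $m|\Sigma|\leq4\pi$. Theorem \ref{index.one} gives $|\Sigma|\geq4\pi$. Hence $m=1$, $|\Sigma|=4\pi$, and $\Sigma_\tau=\Sigma(u_\tau)$ with $u_\tau\to0$ smoothly.

Passing to the limit in \eqref{hersch.tau}, we find that $R=6$ and $A=0$ on $\Sigma$. The Gauss equation \eqref{gauss} then says that $E(\nu,\nu)=1-K$, where $K$ is the Gauss curvature of $\Sigma$. Therefore
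\begin{equation}\label{zero}
\int_\Sigma R\,E(\nu,\nu)\,d\mu=6\,(|\Sigma|-4\pi)=0 .
\end{equation}

The graph $\Sigma(u_\tau)$ is critical for the $g_\tau$-area, and $g_\tau-g=\tau h$. So its first variation for the $g$-area satisfies $D\A(u_\tau)\varphi=O(\tau)$, and \eqref{key} yields
\begin{equation}\label{lower}
|\Sigma_\tau|_g\geq4\pi-O(\tau^2).
\end{equation}

Finally, integrate \eqref{expansion} over $\Sigma_\tau$. From \eqref{hersch.tau} and $R\geq6$, and then from \eqref{lower}, \eqref{zero} and the smooth convergence, we get
\begin{align*}
24\pi&\geq6\,|\Sigma_\tau|_g+\tau\int_{\Sigma_\tau}\big(e+\tfrac12R\,E(\nu,\nu)\big)\,d\mu-O(\tau^2)\\
&\geq24\pi+4\pi e\,\tau-o(\tau).
\end{align*}
Hence $e=0$, that is, $g$ is Einstein. In dimension three this means that the sectional curvature is constant, and the constant is one because $R=6$ on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main.1} and \ref{main.2}]
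If $\ric>0$, then $Q(1,1)<0$ on every minimal sphere, so none is stable. The rest of Theorem \ref{main.1} is contained in Theorems \ref{index.one} and \ref{thm.rigidity}.

For Theorem \ref{main.2}, a stable minimal sphere has area at most $4\pi/3$ by Proposition \ref{estimates}(i). If there is none, Theorem \ref{main.1} gives a minimal sphere of index one and area $W(g)<4\pi$.
\end{proof}

\appendix

\section{Area estimates}

The following two estimates are well known (compare \cite[Appendix A]{MN}). We use the notation of Section \ref{sec.index}.

\begin{prop}\label{estimates}
Let $\Sigma$ be a closed connected embedded minimal surface in $(S^3,g)$, where $R>0$.
\begin{itemize}
\item[(i)] If $\Sigma$ is stable, then it is a sphere and $\int_\Sigma(R+|A|^2)\,d\mu\leq8\pi$.
\item[(ii)] If $\Sigma$ is a sphere of index at most one, then $\int_\Sigma(R+|A|^2)\,d\mu\leq24\pi$.
\end{itemize}
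\end{prop}

\begin{proof}
Closed embedded surfaces in $S^3$ are two-sided and orientable. The Gauss equation for a minimal surface is
\begin{equation}\label{gauss}
|A|^2+\ric(\nu,\nu)=\tfrac12\big(R+|A|^2\big)-K .
\end{equation}
In case (i), $Q(1,1)\geq0$ gives $0<\int_\Sigma(R+|A|^2)\,d\mu\leq2\int_\Sigma K\,d\mu$, and Gauss--Bonnet proves both assertions.

In case (ii), $Q$ is nonnegative on functions orthogonal to $\varphi$. By uniformization and Hersch's balancing lemma \cite{Hersch}, there is a conformal diffeomorphism $\Phi:\Sigma\to S^2\subset\mathbb R^3$ with $\int_\Sigma\varphi\,\Phi\,d\mu=0$. Since $|\Phi|=1$ and $\int_\Sigma|\nabla\Phi|^2d\mu=8\pi$,
\[
0\leq\sum_{i=1}^3Q(\Phi_i,\Phi_i)=8\pi+4\pi-\frac12\int_\Sigma\big(R+|A|^2\big)\,d\mu .\qedhere
\]
\end{proof}

\section{Compactness}

We record the case that we need of the compactness theorem for bounded area and genus.

\begin{thm}[\cite{Anderson, White}]\label{compactness}
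Let $g_i\to g$ smoothly on $S^3$, and let $\Sigma_i$ be $g_i$-minimal spheres of uniformly bounded area. Then a subsequence converges as varifolds to $m\Sigma$, where $\Sigma$ is a $g$-minimal sphere and $m$ is a positive integer. If $m=1$, the convergence is smooth.
\end{thm}

The theorem in \cite{White} gives a smooth closed embedded minimal limit $\Sigma$. The convergence is smooth away from finitely many points, and everywhere if the multiplicity is one. The monotonicity formula gives Hausdorff convergence, so $\Sigma$ is nonempty and connected. To see that it is a sphere, remove small discs around the exceptional points. As $\Sigma$ is two-sided, the top sheet of $\Sigma_i$ is a graph over what remains. This part of $\Sigma$ thus embeds in a sphere, and $\Sigma$ has genus zero.

\begin{thebibliography}{99}

\bibitem{AM} L. Ambrozio and R. Montezuma, \emph{On the min-max width of unit volume three-spheres}, J. Differential Geom. 126 (2024), 875--907.

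\bibitem{Anderson} M. Anderson, \emph{Curvature estimates for minimal surfaces in $3$-manifolds}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 89--105.

\bibitem{CD} T. Colding and C. De Lellis, \emph{The min-max construction of minimal surfaces}, Surveys in Differential Geometry VIII (2003), 75--107.

\bibitem{DP} C. De Lellis and F. Pellandini, \emph{Genus bounds for minimal surfaces arising from min-max constructions}, J. Reine Angew. Math. 644 (2010), 47--99.

\bibitem{HK} R. Haslhofer and D. Ketover, \emph{Minimal two-spheres in three-spheres}, Duke Math. J. 168 (2019), 1929--1975.

\bibitem{Hersch} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012), 2725--2752; arXiv:1105.4632.

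\bibitem{MN-index} F. C. Marques and A. Neves, \emph{Morse index and multiplicity of min-max minimal hypersurfaces}, Camb. J. Math. 4 (2016), 463--511.

\bibitem{MN-2026} F. C. Marques and A. Neves, \emph{Closed minimal surfaces of index one in Riemannian manifolds}, arXiv:2606.03583.

\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem{Simon} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, Canberra, 1983.

\bibitem{Smith} F. Smith, \emph{On the existence of embedded minimal $2$-spheres in the $3$-sphere, endowed with an arbitrary Riemannian metric}, Ph.D. thesis, University of Melbourne, 1982.

\bibitem{Song-least} A. Song, \emph{Embeddedness of least area minimal hypersurfaces}, J. Differential Geom. 110 (2018), 345--377.

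\bibitem{Song-inf} A. Song, \emph{Existence of infinitely many minimal hypersurfaces in closed manifolds}, Ann. of Math. 197 (2023), 859--895.

\bibitem{WZ-mult} Z. Wang and X. Zhou, \emph{Min-max minimal hypersurfaces with higher multiplicity}, arXiv:2201.06154.

\bibitem{WZ-four} Z. Wang and X. Zhou, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, arXiv:2305.08755.

\bibitem{White} B. White, \emph{On the compactness theorem for embedded minimal surfaces in $3$-manifolds with locally bounded area and genus}, Comm. Anal. Geom. 26 (2018), 659--678; arXiv:1503.02190.

\end{thebibliography}

\end{document}
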